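\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hypo}{\ensuremath{\mathsf{coNP}\not\subseteq\mathsf{NP/poly}}}
\newcommand{\hypofails}{\ensuremath{\mathsf{coNP}\subseteq\mathsf{NP/poly}}}
\newcommand{\HM}{\textup{$H$-\textsc{Matching}}}
\newcommand{\HH}{\textup{$H$-\textsc{Hitting}}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\let\epsilon\varepsilon

\title{Kernelization of Graph Packing Problems:\\ Tur\'an Numbers and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

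\begin{document}
\maketitle

\begin{abstract}
A kernelization algorithm shrinks an instance in polynomial time to a size that depends only on its parameter. For example, \HM{} asks for $k$ vertex-disjoint copies of a fixed graph $H$ on $d$ vertices, and it has kernels with $O(k^d)$ edges. Dell and Marx [SODA 2012] asked for the best possible kernel size for every $H$. We show that no computable classification exists: under the hypothesis \hypo, it is undecidable whether a given rational number is the optimal exponent for a given connected graph~$H$.

This follows from matching upper and lower bounds that turn extremal problems into kernelization problems. For instance, for every connected graph $F$ on at least three vertices we construct a graph $H$ whose optimal kernel size is $k^{d-2}\ex(k,F)$ up to a factor $k^{\epsilon}$, where $\ex(k,F)$ is the Tur\'an number. We also show that every rational number in $[0,1)$ is the fractional part of an optimal exponent. All results hold as well for the problem of hitting all copies of $H$ with $k$ vertices.
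\end{abstract}

\section{Introduction}

Kernelization is the part of parameterized complexity that asks how far an instance of a hard problem can be shrunk in polynomial time. A \emph{kernelization algorithm} receives an instance with parameter~$k$ and returns, in polynomial time, an equivalent instance whose size is bounded by a function of~$k$. If the output may be an instance of some other fixed problem, the algorithm is called a \emph{compression}. Once a problem is known to have kernels of polynomial size, the natural goal is to find the smallest degree of the polynomial.

Lower bounds for this degree rest on the hypothesis \hypo. Bodlaender et al.~\cite{BDFH} and Fortnow and Santhanam~\cite{FS} showed how to exclude polynomial kernels. Dell and Van Melkebeek~\cite{DvM} sharpened the method so that it excludes specific degrees, and they found the optimal degree for vertex cover in $d$-uniform hypergraphs. Dell and Marx~\cite{DM} did the same for packing sets of size $d$, where the kernels with $O(k^d)$ sets of Fellows et al.~\cite{Fellows} are essentially optimal. Slightly weaker bounds were obtained independently by Hermelin and Wu~\cite{HW}.

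Much less is known when the sets are the copies of a fixed \emph{pattern} $H$ in a graph. Dell and Marx proved that the degree is at least $2$ for all connected patterns on three or more vertices, and at least $d-1$ for $K_d$. They also showed that it is $2$ for stars, at most $2.5$ for the path with three edges, and bounded by an absolute constant for all paths. They left open the problem of determining it for every $H$. Recently, Koana and Kumabe~\cite{KK} gave new bounds for subdivided stars and for the paw, and they showed that deleting a vertex of $H$ can increase the degree. The published bounds that we know of meet only for stars. A complete answer is known for a coarser question: Jansen and Marx~\cite{JM} characterized the hereditary classes of patterns that admit polynomial kernels when $H$ is part of the input.

In this paper we show that the problem of Dell and Marx has no effective solution. We determine the optimal kernel size for a large family of patterns, and the answer turns out to be the value of an extremal problem that we may choose almost freely. Among these extremal problems are the classical Tur\'an problems, as well as problems whose growth rate is undecidable.

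\subsection{Results}

A \emph{copy} of $H$ is a subgraph isomorphic to $H$, not necessarily induced, and an \emph{embedding} is an injective homomorphism. Given $(G,k)$, the problem \HM{} asks whether $G$ has $k$ vertex-disjoint copies of $H$, and \HH{} asks whether some set of at most $k$ vertices meets all copies. Let $\kappa(H)$ be the infimum of all $c$ such that \HM{} has kernels with $O(k^c)$ edges. Our main result is the following.

\begin{theorem}\label{thm:undecidable}
If \hypo{} holds, then no algorithm decides, given a connected graph $H$ and a rational number $c$, whether $\kappa(H)=c$. This remains true under the promise that \HM{} has kernels with $O(k^c)$ edges.
\end{theorem}

Thus one cannot even recognize whether a known kernel is optimal. The next theorem shows that concrete open problems of extremal graph theory are special cases of the kernelization question. Recall that $\ex(n,F)$ is the largest number of edges in an $n$-vertex graph without a copy of $F$.

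\begin{theorem}\label{thm:turan}
For every connected graph $F$ on at least three vertices, there is a connected graph $H$, say on $d$ vertices, such that \HM{} has kernels with $O(k^{d-2}\ex(k,F))$ edges. If \hypo{} holds, then it has no kernels with $O(k^{d-2-\epsilon}\ex(k,F))$ edges for any $\epsilon>0$.
\end{theorem}

For $F=C_4$ we get $\kappa(H)=d-\frac12$. For $F=K_{4,4}$ and $F=C_8$ we get kernels that are provably optimal, although finding the order of $\ex(k,F)$ is a long-standing problem~\cite{FuS}. The exponents are also not confined to any fixed denominator.

\begin{theorem}\label{thm:rational}
If \hypo{} holds, then every rational number in $[0,1)$ is the fractional part of $\kappa(H)$ for some connected graph $H$.
\end{theorem}

All three theorems come from one statement about the following variant of the generalized Tur\'an problem of Alon and Shikhelman~\cite{AS}. We often identify a graph with its vertex set.

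\begin{definition}
An \emph{extremal problem} $\Pi$ consists of a connected triangle-free graph $X$ on $r\ge2$ vertices and a finite nonempty set of \emph{rules} $(J,F)$. Here $J\subseteq V(X)$, the graph $F$ is connected, and $F$ is not a subgraph of $X$ if $J=\emptyset$.

An embedding $\gamma$ of $X$ into a graph $\Gamma$ is \emph{admissible} if there is no rule $(J,F)$ for which $\Gamma-\gamma(X)$ contains a copy of $F$ whose vertices are all adjacent to all of $\gamma(J)$. We let $\ex_\Pi(n)$ be the largest number of admissible embeddings into an $n$-vertex graph.
\end{definition}

Disjoint copies of $X$ show that $\ex_\Pi(n)\ge\lfloor n/r\rfloor$. An admissible embedding stays admissible in every subgraph that contains its image. Passing to $n$ random vertices therefore gives
\begin{equation}\label{eq:scale}
\ex_\Pi(\lambda n)=O(\lambda^r\ex_\Pi(n))\qquad\text{for all integers }\lambda\ge1\text{ and }n\ge r.
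\end{equation}

\begin{theorem}\label{thm:main}
From every extremal problem $\Pi$ one can compute a connected graph $H$, say on $d$ vertices, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \HM{} and \HH{} have kernels with $O(k^{d-r}\ex_\Pi(k))$ edges.
\item If \hypo{} holds, then neither problem has a compression to $O(k^{d-r-\epsilon}\ex_\Pi(k))$ bits for any $\epsilon>0$.
\end{enumerate}
\end{theorem}

A kernel with $N$ edges can be written with $O(N\log N)$ bits, so (ii) also bounds the number of edges. Theorem~\ref{thm:turan} is the case $X=K_2$ with the single rule $(\emptyset,F)$. Indeed, deleting the ends of an admissible edge leaves an $F$-free graph, and so $2\ex(n,F)\le\ex_\Pi(n)\le2\ex(n,F)+4n=O(\ex(n,F))$. We derive Theorems~\ref{thm:undecidable} and~\ref{thm:rational} in Section~\ref{sec:undecidable}, the former using Yashfe's theorem~\cite{Yashfe} that limits of entropy functions cannot be recognized. All three consequences hold for \HH{} with the same proofs.

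Our patterns are large and built for the purpose, so the results do not settle small patterns such as paths. They show that a classification can only succeed on restricted families of patterns.

\section{Techniques}

For the lower bound we use the method of~\cite{FS,DvM} in the following form. Our reduction needs an extremal graph as advice, so we include the short proof in Appendix~\ref{app:or}.

\begin{lemma}\label{lem:or}
Let $t=t(s)\ge1$ be polynomially bounded and let $Q$ be any language. Suppose that a polynomial-time algorithm, with polynomial advice that depends only on $s$, does the following for all large $s$. It maps every tuple of $t$ strings of length $s$ to a string of fewer than $t$ bits, which lies in $Q$ if and only if some string of the tuple lies in \textup{\textsc{Sat}}. Then \hypofails.
\end{lemma}

We now construct the pattern $H$ of Theorem~\ref{thm:main}. Let $V(X)=\{x_1,\dots,x_r\}$ and put
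\[
q=2+\max_{(J,F)}|V(F)|,\qquad m=(q+1)(r+2q)+r+1 .
\]
The \emph{core} of $H$ consists of $X$ and two cliques $A=\{a_0,\dots,a_{q-1}\}$ and $B=\{b_0,\dots,b_{q-1}\}$. Every vertex of $X$ is adjacent to all of $A\cup B$, and there are no edges between $A$ and $B$. To \emph{attach} a graph to a subset of the core means to add a new copy of the graph and join all its vertices to all vertices of the subset. The copy is a \emph{piece} and the subset is its \emph{base}. The pieces are grouped into \emph{classes} as follows.
\begin{enumerate}
\item For each $x_i$, attach $m+i$ copies of $K_{q+1}$ to $\{x_i\}$. They form the class $T_{x_i}$.
\item For each pair $(a_i,b_j)$ and each rule $(J,F)$, attach $m$ copies of $F$ to $J\cup\{a_i,b_j\}$. They form one class. Let $T_{ij}$ be the union of these classes over all rules.
\item Let $d_0$ be the number of vertices so far and let $M=d_0+\Delta$, where $\Delta\ge3$ is the absolute constant of Lemma~\ref{lem:control}. For each $(i,j)\ne(0,0)$, attach $M$ single vertices to $\{a_i,b_j\}$. They are called \emph{ports} and form the class $P_{ij}$. We set $P_{00}=\emptyset$.
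\end{enumerate}
Let $T$ be the union of all $T_x$ and $T_{ij}$, and let $P$ be the set of all ports. The following properties are immediate from the construction.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A clique of size $q+2$ in $H$ consists of $A$ and an edge of $X$, or of $B$ and an edge of $X$, or of a vertex $x\in X$ and a piece of $T_x$.
\item\label{H2} No port lies in a triangle. The graph $H-P$ is connected, and each of its edges lies in a triangle.
\item\label{H3} Moving the ports of $P_{10}$ to the base $\{a_0,b_0\}$ gives a graph isomorphic to $H$.
\end{enumerate}

Let us explain the idea informally. In the generic bound $O(k^d)$, every vertex of $H$ contributes a factor $k$. If the input graph offers many spare copies of some piece, then the class of that piece contributes nothing. This loses about $m$ factors of $k$, which is more than the core can make up for. So each class acts as a test that a large irreducible graph has to pass.

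The classes $T_x$ ensure that the image of $X$ essentially determines the image of some pair $(a_i,b_j)$. The ports ensure that this pair has only $O(k)$ common neighbors. The classes in $T_{ij}$ ensure that the graph on these common neighbors obeys the rules. Hence $X$ contributes $\ex_\Pi(k)$ instead of $k^r$. The missing class $P_{00}$ is what makes this bound attainable. By~\ref{H3} the pair $(a_0,b_0)$ is still tested, but as it has no ports of its own, it can have $\Theta(k)$ common neighbors that play the role of $X$.

From now on $\Pi$ and $H$ are fixed, and hidden constants may depend on them. We write $S+v$ for $S\cup\{v\}$ and $S-v$ for $S\setminus\{v\}$.

\section{Kernels from Extremal Bounds}

We prove Theorem~\ref{thm:main}(i). The algorithm is a single sunflower-type rule that works for every pattern and knows nothing about $\Pi$. Call a graph $G$ \emph{$k$-critical} if for every edge $e$ there are an embedding $\phi_e$ of $H$ that uses $e$ and a set $D_e$ of at most $d^2k$ vertices, disjoint from $\phi_e(V(H))$, that meets every copy of $H$ in $G-e$. We call $\phi_e$ the \emph{witness} of $e$.

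\begin{lemma}\label{lem:rule}
Given $(G,k)$, we can compute in polynomial time a $k$-critical subgraph $G'$ of $G$ such that $(G,k)$ and $(G',k)$ are equivalent for both \HM{} and \HH.
\end{lemma}
\begin{proof}
For an edge $e$ and a copy $H_1$ that contains $e$, consider the sets $V(H_2)\setminus V(H_1)$, where $H_2$ ranges over the copies in $G-e$. Greedily select a maximal family of pairwise disjoint such sets. Call $H_1$ \emph{replaceable} if one of the sets is empty or the family has more than $dk$ members. If all copies that contain $e$ are replaceable, we delete $e$.

In this case, for every set $Y$ of at most $dk$ vertices, $G-Y$ contains a copy of $H$ if and only if $G-e-Y$ does. So the deletion is safe for \HH. It is safe for \HM{} as well, since at most one of $k$ disjoint copies uses $e$, and we can let $Y$ be the vertex set of the others.

When no edge can be deleted, every edge $e$ lies in a copy that is not replaceable, and the union of the selected family serves as $D_e$. Finally we delete isolated vertices.
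\end{proof}

We need a known fact on minimal hitting sets~\cite{Dam}, which is proved in Appendix~\ref{app:minimal}.

\begin{lemma}\label{lem:minimal}
Let $u$ be a constant and let $K\ge u$. For every family of sets of size $u$, the union of all inclusion-minimal hitting sets of size at most $K$ has $O(K^u)$ elements.
\end{lemma}

\begin{lemma}\label{lem:count}
Every $k$-critical graph has $O(k^{d-r}\ex_\Pi(k))$ edges.
\end{lemma}
\begin{proof}
Let $G$ be $k$-critical and put $K=d^2k+d$. Fix an edge $e^*$ of $H$, and let $\cW$ be the set of witnesses $\phi_e$ that map $e^*$ to $e$. A member of $\cW$ determines its edge, so it suffices to bound $|\cW|$. For $\phi\in\cW$ we write $D_\phi$ for $D_{\phi(e^*)}$. The edge $e^*$ touches at most one piece, and in this proof we do not count that piece as part of its class. Then every class is disjoint from $e^*$ and has at least $m-1$ vertices.

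\step{Step 1: Revealing a witness vertex by vertex.}
Order $\cW$ arbitrarily. Let $\phi\in\cW$ and let $S\subseteq V(H)$ with $e^*\not\subseteq S$. Let $\psi$ be the first member of $\cW$ that agrees with $\phi$ on $S$, and put
\[
Z(\phi|_S)=D_\psi\cup\psi(V(H)\setminus S).
\]
This set has at most $K$ vertices and is disjoint from $\phi(S)$. It contains $D_\psi$ and an endpoint of $\psi(e^*)$, so it meets every copy of $H$ in $G$. Hence $\hit_\phi(S)=\phi^{-1}(Z(\phi|_S))$ is a nonempty subset of $V(H)\setminus S$.

There are only $O(1)$ possible functions $\hit_\phi$. It therefore suffices to bound a subfamily $\cU\subseteq\cW$ whose members all have the same function $\hit$. Let $\mu(S)$ be the number of distinct restrictions $\phi|_S$ with $\phi\in\cU$. Clearly
\begin{equation}\label{eq:branch}
\mu(S+v)\le K\mu(S)\qquad\text{if $v\in\hit(S')$ for some $S'\subseteq S$.}
\end{equation}
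We can add vertices in this way until $e^*\subseteq S$, and then $\mu(S)=|\cU|$. Thus every set $S$ satisfies
\begin{equation}\label{eq:finish}
|\cU|\le\mu(S)\,K^{d-|S|}.
\end{equation}
If $S$ is disjoint from a class $C$ and contains its base, then we claim that even
\begin{equation}\label{eq:skip}
|\cU|\le\mu(S)\,K^{d-|S|-|C|}.
\end{equation}
It is enough to show that $\hit(S)\not\subseteq C$ for every such $S$ with $e^*\not\subseteq S$, because then we never have to add a vertex of $C$. Suppose that $\hit(S)\subseteq C$. Take $\phi\in\cU$ and $\psi$ as above, and consider the map that equals $\psi$ on $S\cup C$ and $\phi$ elsewhere. It preserves edges, since all edges leaving $C$ end in $S$. The images of the vertices outside $S\cup C$ avoid $Z(\phi|_S)$. So the map is injective, it avoids $D_\psi$, and it misses the endpoints of $\psi(e^*)$ that are not in $\psi(S)$. This contradicts the definition of $D_\psi$.

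\step{Step 2: Each class limits the number of spare pieces.}
For each class $C$, start from $S=\emptyset$ and add vertices of $\hit(S)\setminus C$ for as long as possible. If we reach a set that contains $e^*$, then $|\cU|\le K^{d-|C|}\le K^{d-r}$ and we are done. So we may assume that for every class $C$ we reach a set $S_C$, disjoint from $C$, with $\mu(S_C)\le K^{|S_C|}$ and $\hit(S_C)\subseteq C$. Put $Z_C(\phi)=Z(\phi|_{S_C})$. Every $\phi\in\cU$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{pa} The set $\phi(V(H)\setminus C)$ is disjoint from $Z_C(\phi)$.
\item\label{pb} Let $C$ consist of copies of $F$ with base $N$. Then the common neighbors of $\phi(N)$ outside $Z_C(\phi)$ do not contain $2d$ disjoint copies of $F$.
\item\label{pc} For all $i$ and $j$, the vertices $\phi(a_i)$ and $\phi(b_j)$ have at most $K+2d$ common neighbors.
\end{enumerate}
Property~\ref{pa} restates $\hit(S_C)\subseteq C$. If~\ref{pb} failed, then $d$ of the copies would be disjoint from $\phi(V(H))$. Using them in place of $\phi(C)$ would give a copy of $H$ that avoids $Z_C(\phi)$, which is impossible. For $(i,j)\ne(0,0)$, property~\ref{pc} follows from~\ref{pb} with $C=P_{ij}$. For $(0,0)$ we take $C=P_{10}$. If $\phi(a_0)$ and $\phi(b_0)$ had $2d$ common neighbors outside $Z_C(\phi)$, then~\ref{H3} would again give a copy of $H$ that avoids $Z_C(\phi)$.

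\step{Step 3: A vertex of $X$ nearly determines further core vertices.}
For a vertex $v$ of $G$, consider the family of $(q+1)$-cliques in its neighborhood. Let $R(v)$ be the union of the minimal hitting sets of this family that have size at most $K+2d(q+1)$. By Lemma~\ref{lem:minimal} we have $|R(v)|=O(K^{q+1})$.

Let $x\in X$ and $Z=Z_{T_x}(\phi)$. Take a maximal family of disjoint $(q+1)$-cliques in $N(\phi(x))\setminus Z$. By~\ref{pb} it has fewer than $2d$ members. Its vertices together with $Z$ hit all $(q+1)$-cliques in $N(\phi(x))$. Pass to a minimal hitting subset and then remove the vertices of $Z$. We obtain a set $Y_x(\phi)\subseteq R(\phi(x))$ of size $O(1)$ that meets every $(q+1)$-clique in $N(\phi(x))\setminus Z$. We make these choices so that $Y_x(\phi)$ depends only on $\phi(x)$ and $Z$.

Let $\delta(x)$ be the set of core vertices that $\phi$ maps into $Y_x(\phi)$. By splitting $\cU$ into $O(1)$ subfamilies, we may assume that $\delta$ does not depend on $\phi$. Steps~1 and~2 remain valid for each subfamily. If $xx'$ is an edge of $X$, then by~\ref{pa} the cliques $\phi(A+x')$ and $\phi(B+x')$ lie in $N(\phi(x))\setminus Z$. So $\delta(x)$ contains $x'$ or meets both $A$ and $B$.

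Let $\delta^*(x)$ be the smallest set that contains $x$ and, with every $x'\in X$, also contains $\delta(x')$. Since $X$ is connected, we conclude that
\begin{equation}\label{eq:alternative}
\delta^*(x)\text{ contains $X$ or meets both $A$ and $B$.}
\end{equation}

\step{Step 4: The relevant sets $S_C$ avoid $X$.}
Let $L=X\cup\bigcup_{x\in X}\delta(x)$, which is a subset of the core. Call a class \emph{relevant} if its base lies in $L$. Suppose that $C$ is relevant and that $S_C$ contains a vertex $x\in X$.

We add the vertices of $L$ to $S_C$ one at a time. Once the image of $x'\in X$ is known, each vertex of $\delta(x')$ has its image in the known set $R(\phi(x'))$. In this way we first add $\delta^*(x)$. By~\eqref{eq:alternative} and~\ref{pc}, each remaining vertex of $X$ then has at most $K+2d$ possible images. After $X$, we add the rest of $L$. Each of these at most $r+2q$ steps multiplies $\mu$ by $O(K^{q+1})$. Applying~\eqref{eq:skip} to $S_C\cup L$ gives
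\[
|\cU|=O\bigl(K^{d+(q+1)(r+2q)-(m-1)}\bigr)=O(K^{d-r}),
\]
and we are done. So we may assume that $S_C\cap X=\emptyset$ for all relevant classes $C$.

Let $S$ be the union of these sets $S_C$. By~\eqref{eq:branch} we have $\mu(S)\le K^{|S|}$. Add vertices of $\hit(S)\setminus X$ to $S$ for as long as possible, which preserves this inequality. If we reach a set that contains $e^*$, then again $|\cU|\le K^{d-r}$. Otherwise we end with a set $S$ disjoint from $X$ and a vertex $x\in\hit(S)\cap X$.

The restriction $\phi|_S$ determines $Z_C(\phi)$ for all relevant classes, and these include all classes $T_{x'}$. Hence $\phi|_S$ and $\phi(x')$ together determine the constant-size set $Y_{x'}(\phi)$. It follows that
\begin{equation}\label{eq:cheap}
\mu(S\cup\delta^*(x))=O(\mu(S+x))=O(K^{|S|+1}).
\end{equation}

\step{Step 5: Counting the images of $X$.}
If $X\subseteq\delta^*(x)$, then~\eqref{eq:finish} and~\eqref{eq:cheap} give $|\cU|=O(K^{d-r+1})$. This suffices because $\ex_\Pi(k)=\Omega(k)$.

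Otherwise $\delta^*(x)$ contains some $a_i$ and some $b_j$. Put $S'=S\cup\{a_i,b_j\}$. Then $\mu(S')=O(K^{|S'|})$: this is clear if $S'=S$, and otherwise it follows from~\eqref{eq:cheap} because $|S'|\ge|S|+1$. Note that $S'$ is still disjoint from $X$.

Fix one restriction to $S'$. Let $\mathcal G$ be the set of maps $\phi|_X$, where $\phi\in\cU$ extends this restriction, and let $\Gamma$ be the subgraph of $G$ induced by their images. All vertices of $\Gamma$ are common neighbors of the images of $a_i$ and $b_j$, so there are at most $K+2d$ of them. Each class $C\subseteq T_{ij}$ is relevant. Hence $Z_C(\phi)$ is the same set for all these $\phi$, and by~\ref{pa} it is disjoint from $\Gamma$.

By~\ref{pb}, every $\gamma\in\mathcal G$ therefore has a set $E_\gamma\subseteq V(\Gamma)\setminus\gamma(X)$ of size $O(1)$ such that $\gamma$ is admissible in $\Gamma-E_\gamma$. Namely, for each rule we take the vertices of a maximal family of disjoint violating copies of $F$. Now keep each vertex of $\Gamma$ independently with probability $1/2$. With probability $\Omega(1)$ we keep all of $\gamma(X)$ and none of $E_\gamma$, and then $\gamma$ is admissible in the remaining graph. Hence $|\mathcal G|=O(\ex_\Pi(K+2d))$, which is $O(\ex_\Pi(k))$ by~\eqref{eq:scale}.

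Thus $\mu(S'\cup X)=O(K^{|S'|}\ex_\Pi(k))$, and~\eqref{eq:finish} gives $|\cU|=O(K^{d-r}\ex_\Pi(k))$.
\end{proof}

Lemmas~\ref{lem:rule} and~\ref{lem:count} together prove Theorem~\ref{thm:main}(i).

\section{Kernel Lower Bounds from Extremal Constructions}

We prove Theorem~\ref{thm:main}(ii). We first turn an extremal graph on $n$ vertices into a graph that stores $\Omega(n^{d-r}\ex_\Pi(n))$ bits, each of which can be read by deleting $O(n)$ vertices. We then show how further copies of $H$ can carry out these deletions.

\subsection{Table Graphs}

Let $\Gamma$ be a graph on $[n]$ with $\ex_\Pi(n)$ admissible embeddings. Color its vertices by the elements of $X$, and let $\mathcal A$ be the set of admissible embeddings that send every $x$ to a vertex of color $x$. A random coloring shows that we can achieve $|\mathcal A|\ge r^{-r}\ex_\Pi(n)$.

An \emph{address} is a vector $\omega\in[n]^{V(H)}$. It is \emph{valid} if $\omega|_X\in\mathcal A$, so there are $n^{d-r}|\mathcal A|$ valid addresses. Fix a port $p^*\in P_{11}$ and put $T^+=T\cup\{a_0,b_0\}$. We give every vertex $v$ of $H$ a \emph{scope} $I(v)\subseteq V(H)$ with $v\in I(v)$. For $v\in(T\cup P)-p^*$ we let $I(v)=\{v\}$. For $x\in X$ and $i,j\ge2$ we let
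\begin{align*}
I(a_0)&=T+a_0, & I(b_0)&=T+b_0,\\
I(a_i)&=\textstyle T^+\cup X\cup\{a_i\}\cup\bigcup_{l}P_{il}, & I(b_j)&=T^+\cup X\cup\{b_j\}\cup P_{0j},\\
I(a_1)&=\textstyle\bigl(T^+\cup X\cup A\cup\bigcup_{l'\ge1,\,l}P_{l'l}\bigr)-p^*, & I(b_1)&=\textstyle T^+\cup X\cup B\cup\bigcup_{l}P_{0l},\\
I(x)&=T^++x, & I(p^*)&=I(b_1)+p^*.
\end{align*}
We have $I(a_1)\cup I(p^*)=V(H)$. Every scope misses $P_{01}$ or $P_{10}$, so
\begin{equation}\label{eq:scope}
|I(v)|+2\le d-M+2\le|P|.
\end{equation}

For a set $\Lambda$ of valid addresses, the \emph{table graph} $G_\Lambda$ has the vertices $(v,\alpha)$ with $v\in V(H)$ and $\alpha\in[n]^{I(v)}$. We call $v$ the \emph{role} of such a vertex. Every address $\omega$ defines a map $\phi_\omega(v)=(v,\omega|_{I(v)})$. The edges of $G_\Lambda$ are the images of the edges of $H$ under the maps $\phi_\omega$ with $\omega\in\Lambda$.

Taking roles is a homomorphism to $H$, and adjacent vertices agree on the intersection of their scopes. In particular,
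\begin{equation}\label{eq:unique}
\text{if $I(w)\subseteq I(v)$, then a vertex of role $v$ has at most one neighbor of role $w$.}
\end{equation}
For an address $\omega$, let $D_\omega$ be the set of the $d(n-1)$ vertices $(v,\alpha)$ such that $\alpha$ agrees with $\omega$ on $I(v)-v$ but not on $v$.

\begin{lemma}\label{lem:table}
For every address $\omega$, the graph $G_\Lambda-D_\omega$ contains a copy of $H$ if and only if $\omega\in\Lambda$. Every such copy contains the vertex $\phi_\omega(a_1)$.
\end{lemma}
\begin{proof}
If $\omega\in\Lambda$, then $\phi_\omega$ is an embedding that avoids $D_\omega$. Conversely, let $\psi$ be any embedding of $H$ into $G_\Lambda-D_\omega$. All vertices below are vertices of this graph. Call the vertices $\phi_\omega(v)$ \emph{correct}. A vertex of role $v$ that agrees with $\omega$ on $I(v)-v$ is correct. In particular, each role in $(T\cup P)-p^*$ has only one vertex.

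\step{Step 1: The vertices of $\psi(X)$ have roles in $X$.}
For $x\in X$, the vertex $\psi(x)$ lies in two $(q+2)$-cliques that have no other vertex in common. Their roles are described by~\ref{H1}. So $\psi(x)$ cannot have a role in some $T_{x'}$, where it would lie in cliques that share a whole piece. It cannot have a role in $A-a_0$ or $B-b_0$ either, since by~\eqref{eq:unique} both cliques would contain the same vertex of role $a_0$ or $b_0$. Hence its role lies in $X\cup\{a_0,b_0\}$.

Suppose that $\psi(x)$ has role $a_0$, and let $x'$ be a neighbor of $x$ in $X$. Then $\psi(x')$ has a role in $X$. We apply~\ref{H1} to the images of $A\cup\{x,x'\}$ and $B\cup\{x,x'\}$. It shows that each of $\psi(A)$ and $\psi(B)$ contains a vertex of role $a_1$ and a vertex with a role in $X$. So there are two pairs in $A\times B$ whose images consist of a vertex of role $a_1$ and a vertex with a role in $X$. At least one of these pairs has $M$ ports.

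On the other hand, no common neighbor of two such vertices has a port as its role. By~\eqref{eq:unique}, a vertex of role $a_1$ has at most one neighbor of each role outside $P$. So there are at most $d_0<M$ common neighbors, a contradiction. The role $b_0$ is excluded in the same way, using $b_1$.

\step{Step 2: The core and the classes $T_x$.}
By Step~1 and~\ref{H1}, each of $\psi(A)$ and $\psi(B)$ has the role set $A$ or $B$. The two role sets differ, because $\psi(x)$ has at most one neighbor of role $a_0$ and at most one of role $b_0$. The resulting vertex of role $a_1$ is adjacent to all of $\psi(X)$, so by~\eqref{eq:unique} the vertices of $\psi(X)$ have distinct roles. Thus the image of the core contains exactly one vertex $\hat v$ of each core role $v$.

The vertex $\hat a_1$ is not isolated, so $\hat a_1=\phi_{\omega'}(a_1)$ for some $\omega'\in\Lambda$. By adjacency, $\hat v=\phi_{\omega'}(v)$ for all $v\in A\cup X$.

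Suppose that $\psi(x_i)=\hat x_j$. The only neighbors of $\hat x_j$ with roles $a_0$ and $b_0$ are $\hat a_0$ and $\hat b_0$, and they are already used. By~\ref{H1}, the $m+i$ pieces of $T_{x_i}$ are therefore mapped to vertices with roles in $T_{x_j}$. This forces $i\le j$. As $i\mapsto j$ is a permutation, we get $\psi(x)=\hat x$ and $\psi(T_x)=\phi_\omega(T_x)$ for all $x\in X$.

\step{Step 3: The sets $T_{ij}$.}
Fix $(i,j)$, and let $(a_{i'},b_{j'})$ be the pair whose image is $\{\hat a_i,\hat b_j\}$. Let $T_{ij}[J]$ be the union of the pieces with base $J\cup\{a_i,b_j\}$ in $T_{ij}$. We show by downward induction on $|J|$ that $\psi(T_{i'j'}[J])=\phi_\omega(T_{ij}[J])$.

Consider a piece of $T_{i'j'}[J]$ that belongs to the rule $(J,F)$. Its images are common neighbors of $\hat a_i$ and $\hat b_j$ that lie in triangles, so their roles lie in $X\cup T_{ij}$. They are also adjacent to $\hat x$ for all $x\in J$. So their roles lie in $X\setminus J$ or in a set $T_{ij}[J']$ with $J'\supseteq J$, and by induction the vertices with $J'\ne J$ are already used. There are no edges between $X\setminus J$ and $T_{ij}[J]$, and $F$ is connected. Hence either all roles lie in $T_{ij}[J]$ or all lie in $X$.

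Since $T^+\subseteq I(a_i)\cup I(b_j)$, all common neighbors of $\hat a_i$ and $\hat b_j$ with roles in $X$ agree with each other on $T^+$. On these vertices the map $(x,\alpha)\mapsto\alpha_x$ is an embedding into $\Gamma$; it is injective because $\alpha_x$ has color $x$. It sends $\hat x$ to $\omega'_x$. So if all roles of the piece were in $X$, then $\omega'|_X$ would violate the rule $(J,F)$, although $\omega'$ is valid. Hence all roles lie in $T_{ij}[J]$. The claim follows because $|T_{i'j'}[J]|=|T_{ij}[J]|$.

\step{Step 4: All vertices are correct.}
By Steps~2 and~3, every vertex of $\phi_\omega(T)$ is adjacent to some $\hat v$ with $v\in A\cup X$. Hence $\omega'$ and $\omega$ agree on $T$. It follows that $\hat a_0$ and $\hat b_0$ are correct, and then that all $\hat x$ are correct.

A common neighbor of $\hat a_i$ and $\hat b_j$ with a role in $X$ now agrees with $\omega$ on $T^+$, so it is correct and already used. The vertices with roles in $T_{ij}$ are used as well. So the ports of the pair with image $\{\hat a_i,\hat b_j\}$ are mapped to vertices with roles in $P_{ij}$. Since $P_{00}=\emptyset$, the pair with image $\{\hat a_0,\hat b_0\}$ is $(a_0,b_0)$. Therefore, for every $(i,j)\ne(0,0)$, the vertices $\hat a_i$ and $\hat b_j$ have $M$ common neighbors with roles in $P_{ij}$. For $(i,j)\ne(1,1)$, these can only be the vertices of $\phi_\omega(P_{ij})$.

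We now repeatedly use that a vertex of role $v$ is correct if the scopes of its correct neighbors cover $I(v)-v$. This shows that $\hat b_j$ is correct for $j\ge2$, and then that $\hat b_1$ is correct. The only possible neighbor of $\hat b_1$ with role $p^*$ is then $\phi_\omega(p^*)$. So all of $\phi_\omega(P_{11})$ is adjacent to $\hat a_1$. Next, $\hat a_i$ is correct for $i\ge2$, and finally $\hat a_1$ is correct.

Thus the copy contains $\phi_\omega(a_1)$, and $\phi_\omega(a_1)\phi_\omega(p^*)$ is an edge of $G_\Lambda$. This edge comes from an address in $\Lambda$ that agrees with $\omega$ on $I(a_1)\cup I(p^*)=V(H)$. So $\omega\in\Lambda$.
\end{proof}

\subsection{The Composition}

For a family $\cS$ of sets, let $\nu(\cS)$ be the largest number of pairwise disjoint members and let $\tau(\cS)$ be the smallest size of a hitting set. Let $\mathcal H(G)$ be the family of vertex sets of the copies of $H$ in $G$. The ports allow us to add almost arbitrary sets to $\mathcal H(G)$.

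\begin{lemma}\label{lem:glue}
Let $G_0$ be a graph. Let $\mathcal E$ be a family of nonempty sets, each with at most $|P|$ elements, of which at most one is a vertex of $G_0$. We can construct in polynomial time a graph $G$ such that $\mathcal H(G)$ and $\mathcal H(G_0)\cup\mathcal E$ have the same values of $\nu$ and $\tau$.
\end{lemma}
\begin{proof}
Add the elements that are not vertices of $G_0$ as isolated vertices. For each $E\in\mathcal E$, add a new copy of $H$, called a \emph{gadget}, and identify $|E|$ of its ports with the elements of $E$. The vertices of a gadget that are not ports form its \emph{interior}.

No two ports of a gadget are adjacent in $G$, so no edge between the interior and a port lies in a triangle. By~\ref{H2}, every embedding of $H$ therefore maps $H-P$ into $G_0$ or onto the interior of one gadget. In the first case the ports are mapped into $G_0$ too, since no other vertex has two neighbors in $G_0$. In the second case they are mapped onto the ports of the gadget. So $\mathcal H(G)$ arises from $\mathcal H(G_0)\cup\mathcal E$ by adding private elements to the sets of $\mathcal E$. This changes neither $\nu$ nor $\tau$.
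\end{proof}

The next lemma lets a computation decide which sets are available. Suppose that some elements of a family $\cS$ are designated as \emph{switches}, and that each switch $z$ has a Boolean circuit $\Phi_z$. We say that $z$ is \emph{on} under an input $\xi$ if $\Phi_z(\xi)=1$. Let $\cS_\xi$ consist of the members of $\cS$ all of whose switches are on.

\begin{lemma}[Control gadget]\label{lem:control}
There is an absolute constant $\Delta\ge3$ with the following property. Let $\cS$ have at most $N$ switches and let $\tau(\cS)\le N$. Let $\Phi$ be a satisfiable circuit with the same inputs as the circuits $\Phi_z$, and let all these circuits have size at most $\sigma$. From $N$ and the circuits we can compute, in time polynomial in $N\sigma$, numbers $k_1,k_2=O(N\sigma)$ and families $\cS_1,\cS_2$ such that
\[
\nu(\cS\cup\cS_1)=k_1+\max_{\Phi(\xi)=1}\nu(\cS_\xi),\qquad
\tau(\cS\cup\cS_2)=k_2+\min_{\Phi(\xi)=1}\tau(\cS_\xi).
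\]
The members of $\cS_1$ and $\cS_2$ are nonempty, have size at most $\Delta$, and consist of switches and new elements.
\end{lemma}

We prove this lemma in Section~\ref{sec:control} and first use it for the reduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $\epsilon<1$. Let $\rho=\lceil10d^2/\epsilon\rceil$ and $n=\ell^\rho$, where $\ell$ is a power of $s$ that we choose at the end. We identify $[n]$ with $[\ell]^\rho\subseteq\mathbb Z^\rho$. The set $\mathcal A$ is our advice. Fix a valid address $\omega^0$, and index $t=n^{d-r}|\mathcal A|-1$ given strings $y^\omega\in\{0,1\}^s$ by the other valid addresses $\omega$. We may assume that \textsc{Sat} contains some string of length $s$.

For each $h=(i,\beta)\in[s]\times\{0,1\}$, let $\Lambda_h$ be the set of those $\omega$ with $y^\omega_i=\beta$. Let $G_0$ be the disjoint union of the $2s$ table graphs $G_{\Lambda_h}$. The input $\xi$ of the circuits will determine an address $\omega^h$ for each table.

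\step{Blocking sets.}
We add sets that occupy $D_{\omega^h}$ in table $h$. The difficulty is that only about $n$ switches may be used to select $D_{\omega^h}$ from a much larger number of vertices. We use inner products for this, in the spirit of Behrend's construction~\cite{Behrend} and of the induced matchings of Alon, Moitra, and Sudakov~\cite{AMS}.

For $v\in V(H)$, $\alpha\in[n]^{I(v)}$, and $u\in[2\ell]^\rho$, define the \emph{signature}
\[
\operatorname{sig}_\alpha(u)=\bigl(\langle u,\alpha_w\rangle,\ \|\alpha_w\|^2\bigr)_{w\in I(v)}.
\]
There are $O(\ell^{4d})$ possible signatures. We create a switch $(h,v,w,u,\theta)$ for every table $h$, every $v$, every $w\in I(v)\cup\{\star\}$, every $u$, and every possible signature $\theta$. It is on if and only if $\theta=\operatorname{sig}_{\alpha'}(u)$ for $\alpha'=\omega^h|_{I(v)}$.

For all $h$, $v$, and $\alpha\in[n]^{I(v)}$, and for every $u\in[\ell]^\rho$ with $u\ne\alpha_v$, we create a \emph{blocking set}. With the convention $\alpha_\star=0$, it contains the switches
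\[
\bigl(h,\ v,\ w,\ u+\alpha_w,\ \operatorname{sig}_\alpha(u+\alpha_w)\bigr)\qquad\text{for }w\in I(v)\cup\{\star\}.
\]
It also contains one vertex of table $h$, namely $(v,\alpha)$ with the coordinate $\alpha_v$ replaced by $u$. By~\eqref{eq:scope}, it has at most $|P|$ elements.

If $\alpha=\alpha'$, then all these switches are on. Conversely, suppose that they are on and let $w\in I(v)$. The switch for $\star$ gives $\langle u,\alpha_w-\alpha'_w\rangle=0$ and $\|\alpha_w\|=\|\alpha'_w\|$. The switch for $w$ gives $\langle u+\alpha_w,\alpha_w-\alpha'_w\rangle=0$. Together these imply $\|\alpha_w-\alpha'_w\|^2=0$. Hence $\alpha=\alpha'$.

Let $\cS$ consist of $\mathcal H(G_0)$ and all blocking sets. We have shown that $\cS_\xi$ contains exactly one blocking set for each vertex of each $D_{\omega^h}$, and no others. These $k_0=2sd(n-1)$ sets are pairwise disjoint. By Lemma~\ref{lem:table},
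\begin{equation}\label{eq:value}
\nu(\cS_\xi)=\tau(\cS_\xi)=k_0+|\{h:\omega^h\in\Lambda_h\}|.
\end{equation}
Indeed, the blocking sets and the copies $\phi_{\omega^h}$ with $\omega^h\in\Lambda_h$ form a packing of this size. The sets $D_{\omega^h}$ and the corresponding vertices $\phi_{\omega^h}(a_1)$ form a hitting set of the same size.

\step{Choosing the addresses.}
The input $\xi$ consists of an address $\omega$, a string $y\in\{0,1\}^s$, and a truth assignment. The circuit $\Phi$ checks that $\omega$ is an address other than $\omega^0$ and that the assignment satisfies $y$.

For \HM, table $(i,y_i)$ gets the address $\omega$ and table $(i,1-y_i)$ gets $\omega^0$. The value in~\eqref{eq:value} is then at most $k_0+s$, with equality if and only if $\omega$ is valid and $y^\omega=y$. So $\nu(\cS\cup\cS_1)\ge k_1+k_0+s$ if and only if some $y^\omega$ lies in \textsc{Sat}.

For \HH, table $(i,1-y_i)$ gets $\omega$ and table $(i,y_i)$ gets $\omega^0$. We also add switches $(x,u)\in X\times[n]$, where $(x,u)$ is on if and only if $\omega_x=u$. For each $\gamma\in[n]^X\setminus\mathcal A$, we add the set $\{(x,\gamma_x):x\in X\}$ to $\cS$. This increases $\tau(\cS_\xi)$ by one exactly if $\omega$ is not valid. Now $\tau(\cS_\xi)\ge k_0$, with equality if and only if $\omega$ is valid and $y^\omega=y$. So $\tau(\cS\cup\cS_2)\le k_2+k_0$ if and only if some $y^\omega$ lies in \textsc{Sat}.

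In both cases, Lemma~\ref{lem:glue} turns the family into an equivalent instance $(G,k)$.

\step{The parameter.}
There are $O(sn\ell^{4d})$ switches. By Lemma~\ref{lem:table}, the switches and the sets $D_{\omega^0}$ of all tables together hit $\cS$. So Lemma~\ref{lem:control} applies with $N=O(sn\ell^{4d})$ and $\sigma=(s+\log n)^{O(1)}$. We get $k\le\lambda n$ for an integer $\lambda=\ell^{5d}s^{O(1)}$, where the exponent of $s$ does not depend on the choice of $\ell$.

By~\eqref{eq:scale}, a compression as in the theorem would shrink $(G,k)$ to
\[
O\bigl(\lambda^dn^{d-r-\epsilon}\ex_\Pi(n)\bigr)\le t\cdot n^{-\epsilon/2}\cdot s^{O(1)}
\]
bits. If $\ell$ is a sufficiently large power of $s$, this is less than $t$ for all large $s$. The whole construction takes time polynomial in $s$, so Lemma~\ref{lem:or} gives \hypofails.
\end{proof}

\subsection{Construction of the Control Gadget}\label{sec:control}

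\begin{proof}[Proof of Lemma~\ref{lem:control}]
Introduce a variable for each input and for each gate of each circuit, and let $o_z$ be the variable of the output gate of $\Phi_z$. Describe each gate by clauses with at most three literals. For $\Phi$, add a clause saying that the output is true. The inputs, the gates of $\Phi$, and the clauses of $\Phi$ are called \emph{heavy}.

\step{Hitting.}
Give each literal of a heavy variable $N+1$ elements, and give every other literal one element. The element of $\neg o_z$ is the switch $z$, and all other elements are new. Let $k_2$ be half the total number of these elements. Add the clause $u\vee\neg u$ for each variable $u$. For each clause, $\cS_2$ contains all sets obtained by picking one element of each of its literals.

If $\Phi(\xi)=1$, then the elements of the true literals and a hitting set of $\cS_\xi$ hit $\cS\cup\cS_2$. This proves ``$\le$'' and shows that a smallest hitting set $Y$ has at most $k_2+N$ elements.

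Call a literal \emph{taken} if all its elements are in $Y$. Every clause has a taken literal, so one taken literal per variable accounts for $k_2$ elements of $Y$. Hence no heavy variable has both literals taken, and the taken input literals define an input $\xi$ with $\Phi(\xi)=1$. If a switch $z\in Y$ is on, then some gate of $\Phi_z$ has both literals taken, which accounts for one further element. So the switches of $Y$ that are on and the elements of $Y$ that belong to no literal number at most $|Y|-k_2$. They hit $\cS_\xi$, which proves ``$\ge$''.

\step{Packing.}
Repeat every heavy clause $N+1$ times, and let $c$ be the resulting number of clauses. The \emph{value} of an assignment to all variables is the number of satisfied clauses plus $\nu(\cS')$. Here $\cS'$ consists of the members of $\cS$ in which every switch $z$ has $o_z$ true.

The largest value is $c+\max_{\Phi(\xi)=1}\nu(\cS_\xi)$. Indeed, correct evaluations attain this number. Violating a heavy clause loses $N+1>\nu(\cS)$. If no heavy clause is violated, then each wrong output $o_z$ costs a clause of $\Phi_z$ and increases $\nu(\cS')$ by at most one.

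We represent the variables by expanders, following Papadimitriou and Yannakakis~\cite{PY}. Create an element for every occurrence of a literal in a clause, and regard the switch $z$ as one more occurrence of the literal $o_z$. Each clause gets an element $e$, and for each of its occurrences $o$ we put $\{e,o\}$ into $\cS_1$.

For a variable with $f\ge1$ occurrences, take a regular bipartite multigraph with sides $V_0,V_1$ of size $g$, where $f\le g=O(f)$, whose second singular value is at most half its degree. Such graphs can be constructed in polynomial time, with an absolute constant as the degree~\cite{HLW}. Suppose that there is no edge between $U_0\subseteq V_0$ and $U_1\subseteq V_1$, and that their densities satisfy $s_0\ge s_1$. The expander mixing lemma gives $4s_0s_1\le(1-s_0)(1-s_1)$. This implies
\begin{equation}\label{eq:expander}
|U_0|+2|U_1|\le g,
\end{equation}
since otherwise $1-s_0<2s_1$ and $1-s_1<2s_0$.

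Replace every vertex by two nonadjacent twins. Create an element for each edge of the resulting graph, and for each twin put the set of its incident edges into $\cS_1$. Add each occurrence of the variable to the set of a first twin on the side $V_\beta$, where $\beta$ is the truth value that makes the literal false. Use different twins for different occurrences. All sets have size bounded by an absolute constant $\Delta$.

We claim that some largest packing contains, for every variable, exactly the $2g$ sets of one side. Given a packing, let $U_\beta\subseteq V_\beta$ be the vertices with a twin in the packing. There is no edge between $U_0$ and $U_1$; say $|U_0|\ge|U_1|$. Remove the at most $2|U_1|$ sets of side $V_1$ and add all missing sets of side $V_0$. Each added first twin displaces at most one set, which belongs to a clause or to $\cS$. The added second twins displace nothing, and there are at least $g-|U_0|$ of them. By~\eqref{eq:expander} the packing does not shrink, and the other variables are not affected. This proves the claim.

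The chosen sides define an assignment, and they leave uncovered exactly the occurrences of true literals. So the largest number of further sets is the value of this assignment. The lemma follows with $k_1=c+\sum2g$, where the sum ranges over the variables.
\end{proof}

\section{Undecidability of the Kernel Exponent}\label{sec:undecidable}

It remains to find extremal problems with the right growth rates. It is convenient to describe them by relations first.

\subsection{Functional Dependencies}

A \emph{schema} consists of a finite set $W$ of \emph{columns} and a list of \emph{constraints} $(U,U')$ with $\emptyset\ne U\subseteq U'\subseteq W$. We require that the sets $U'$ cover $W$ and form a connected hypergraph. A set $R$ of rows indexed by $W$ is \emph{$n$-feasible} if the following hold for every constraint:
\begin{enumerate}[label=(\roman*)]
\item rows that agree on $U$ also agree on $U'$, and
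\item the rows have at most $n$ distinct restrictions to $U'$.
\end{enumerate}
Let $N(n)$ be the largest size of an $n$-feasible set. Taking products shows that $N(nn')\ge N(n)N(n')$. Since $N$ is monotone and $N(n)\le n^{|W|}$, the \emph{rate}
\[
\vartheta=\lim_{n\to\infty}\log_nN(n)=\sup_{n\ge2}\log_nN(n)
\]
exists by Fekete's lemma.

\begin{lemma}\label{lem:schema}
From a schema with rate $\vartheta$ one can compute a connected graph $H$ and an integer $c_0$ such that \HM{} has kernels with $O(k^{c_0+\vartheta})$ edges. If \hypo{} holds, then $\kappa(H)=c_0+\vartheta$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to construct an extremal problem with $\ex_\Pi(n)=\Theta(N(n))$.

The graph $X$ contains the columns as vertices. For each constraint $(U,U')$, it has new vertices $g^0,g^1,g^2$, and new vertices $u^1,u^2$ for each $u\in U'$. The edges are $g^0g^l$, $g^lu^l$, and $u^lu$ for $l\in\{1,2\}$ and $u\in U'$. This graph is connected and bipartite. The rules are $(J,K_1)$, where $J$ ranges over the sets
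\[
\{u\},\qquad\{g^0\},\qquad\{g^l\},\qquad\{u^1,u^2\},\qquad\{w^l:w\in U\}
\]
for all constraints, all $u\in U'$, and $l\in\{1,2\}$.

Let $R$ be $n$-feasible. For each row, map a vertex $x\in\{u,u^1,u^2\}$ to the pair consisting of $x$ and the entry in column $u$. Map $x\in\{g^0,g^1,g^2\}$ to the pair consisting of $x$ and the restriction of the row to $U'$. The union of these embeddings of $X$ is a graph on at most $rn$ vertices, in which adjacent vertices agree on their common columns. Each embedding is admissible, because the image of $J$ determines all its common neighbors. For the last type of rule this holds by condition~(i), and for the other types it is immediate. So $\ex_\Pi(rn)\ge N(n)$.

Conversely, take an extremal graph on $n$ vertices, and color it by $X$ so that at least $r^{-r}\ex_\Pi(n)$ admissible embeddings respect the colors. If two of them agree on the set $J$ of a rule, then by admissibility they agree on all common neighbors of $J$ in $X$. Hence, for each constraint, the images of $U$ determine those of $g^1$ and $g^2$. These determine the image of $g^0$ and are determined by it. They also determine the images of all $u^1,u^2$, and therefore those of $U'$. So the restrictions of the embeddings to $W$ are distinct and form an $n$-feasible set. Thus $\ex_\Pi(n)\le r^rN(n)$, and~\eqref{eq:scale} completes the proof.
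\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $a>b\ge2$ be integers. Take $a$ columns and a constraint $(U,U)$ for every set $U$ of $b$ columns. Shearer's inequality gives $N(n)\le n^{a/b}$, and product sets show that $\vartheta=a/b$. Now apply Lemma~\ref{lem:schema}.
\end{proof}

\subsection{Entropy Functions}

A function $g\colon2^{[p]}\to\mathbb R$ is a \emph{polymatroid} if it is monotone and submodular and $g(\emptyset)=0$. It is \emph{entropic} if there are $p$ random variables on a finite probability space such that each $g(S)$ is the joint entropy of the variables indexed by $S$. It is \emph{almost entropic} if it is a limit of entropic functions. The almost entropic functions form a closed convex cone of polymatroids. We use two results about this cone.

\begin{theorem}[{Yashfe~\cite[Theorem~1]{Yashfe}}]\label{thm:yashfe}
No algorithm decides, given $p$ and $g\colon2^{[p]}\to\mathbb Z$, whether $g$ is almost entropic.
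\end{theorem}

\begin{theorem}[{Mat\'u\v s and Csirmaz~\cite[Section~3]{MC}}]\label{thm:tight}
A polymatroid $g$ is almost entropic if and only if its \emph{tight part} $S\mapsto g(S)-\sum_{i\in S}\bigl(g([p])-g([p]-i)\bigr)$ is almost entropic.
\end{theorem}

The translation between entropies and sizes of relations that we use next is well known~\cite{CY,GT}. Kupavskii and Terekhov~\cite{KT} applied Theorem~\ref{thm:yashfe} in a related way to set systems with restricted intersections.

\begin{lemma}\label{lem:entropy}
From an integer-valued polymatroid $g$ on $p\ge2$ elements one can compute a schema and an integer $\lambda\ge2$ such that the rate satisfies $\vartheta\le2-1/\lambda$, with equality if and only if $g$ is almost entropic.
\end{lemma}
\begin{proof}
Put $f(S)=g(S)+|S|$ and $\lambda=f([p])$. The polymatroids $f$ and $g$ have the same tight part. By Theorem~\ref{thm:tight}, $f$ is almost entropic if and only if $g$ is.

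For each $S\subseteq[p]$ and $i\notin S$, create a block $Y_{S,i}$ of $f(S+i)-f(S)\ge1$ columns. Let $W_0$ be the union of all blocks and let $V_S=\bigcup_{i\in S}Y_{\emptyset,i}$. Add one more column $z$. The constraints are
\[
(V_S\cup Y_{S,i},\ V_{S+i}\cup Y_{S,i}),\qquad(V_{[p]},\ W_0),\qquad(\{w,z\},\ \{w,z\})
\]
for all $S$, all $i\notin S$, and all $w\in W_0$.

Let $R$ be a largest $n$-feasible set. For a set $U$ of columns, let $\eta(U)$ be the entropy, to base $n$, of the restriction of a uniformly random row to $U$. Let $c=\max_{w\in W_0}\eta(\{w\})$. The first type of constraint gives $\eta(V_{S+i})-\eta(V_S)\le c\,(f(S+i)-f(S))$. Summing along chains, we get
\begin{equation}\label{eq:chain}
\eta(V_{[p]})-c\,(\lambda-f(S))\le\eta(V_S)\le c\,f(S)\qquad\text{for all }S.
\end{equation}
The second constraint gives $\eta(W_0)=\eta(V_{[p]})\le1$. The third type shows that the entropy of $z$ given $W_0$ is at most $1-c$. Hence
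\[
\log_n|R|\le\eta(V_{[p]})+1-c\le\min\{1,\lambda c\}+1-c\le2-1/\lambda .
\]
Since $\lambda\ge2$, the last inequality is tight only for $c=1/\lambda$. So if $\vartheta=2-1/\lambda$, then $c\to1/\lambda$ and $\eta(V_{[p]})\to1$ as $n\to\infty$. By~\eqref{eq:chain}, $\lambda\eta(V_S)\to f(S)$ for all $S$. Thus $f$ is a limit of positive multiples of entropic functions, and so it is almost entropic.

Conversely, let $f$ be almost entropic and let $\epsilon>0$. Choose random variables $\xi_1,\dots,\xi_p$ with rational probabilities whose joint entropies, in bits, differ from $f$ by at most $\epsilon$. Let $\ell$ be a large multiple of the denominators. Consider all sequences of $\ell$ outcomes whose empirical distribution is exactly that of $(\xi_1,\dots,\xi_p)$. We view each as a $p$-tuple of words of length $\ell$.

By the method of types~\cite{CK}, there are at least $2^{\ell(\lambda-\epsilon)-o(\ell)}$ such tuples. Moreover, once the words indexed by $S$ are fixed, the number of possibilities for the $i$th word is at most
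\[
2^{\ell(f(S+i)-f(S)+2\epsilon)}\le Q^{|Y_{S,i}|},\qquad\text{where }Q=\lceil2^{\ell(1+2\epsilon)}\rceil.
\]
Here we used that $|Y_{S,i}|\ge1$. Number these possibilities. For each tuple, write the number of its $i$th word into the block $Y_{S,i}$, with one digit in base $Q$ per column. Let the column $z$ range freely over $Q^{\lambda-1}$ values.

The resulting rows satisfy condition~(i) for all constraints. Their restrictions to $W_0$ are determined by the $\lambda$ columns of the blocks along one maximal chain. So they also satisfy condition~(ii) with $n=Q^\lambda$. Letting $\ell\to\infty$, we obtain
\[
\vartheta\ge\frac1\lambda\Bigl(\frac{\lambda-\epsilon}{1+2\epsilon}+\lambda-1\Bigr).
\]
As $\epsilon\to0$, this tends to $2-1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $g\colon2^{[p]}\to\mathbb Z$ be given. If $g$ is not a polymatroid, then it is not almost entropic, and the case $p\le1$ is trivial. Otherwise, Lemmas~\ref{lem:entropy} and~\ref{lem:schema} yield a connected graph $H$ and a rational number $c=c_0+2-1/\lambda$ such that \HM{} has kernels with $O(k^c)$ edges. If \hypo{} holds, then $\kappa(H)=c$ if and only if $g$ is almost entropic. This is undecidable by Theorem~\ref{thm:yashfe}.
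\end{proof}

\appendix

\section{Compression with Advice}\label{app:or}

We repeat the argument of~\cite{FS,DvM}.

\begin{proof}[Proof of Lemma~\ref{lem:or}]
Let $U$ be a nonempty set of strings of length $s$ that are not in \textsc{Sat}. There are fewer than $2^t$ possible outputs, so some output $o\notin Q$ is the image of at least $(|U|/2)^t$ tuples from $U^t$. At least half of the members of $U$ occur in these tuples. Start with all strings of length $s$ outside \textsc{Sat}, select such an output, remove the strings that occur in its tuples, and repeat. After at most $s+1$ rounds no string is left.

A string of length $s$ now lies outside \textsc{Sat} if and only if it occurs in a tuple that is mapped to one of the selected outputs. Given these outputs and the advice of the algorithm, a nondeterministic machine can guess and check such a tuple in polynomial time. Hence \hypofails.
\end{proof}

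\section{Minimal Hitting Sets}\label{app:minimal}

\begin{proof}[Proof of Lemma~\ref{lem:minimal}]
For each element $v$ of the union, choose a minimal hitting set $Y_v\ni v$ of size at most $K$. By minimality, some member $Q_v$ of the family satisfies $Q_v\cap Y_v=\{v\}$. Suppose that $K+1$ distinct sets $Q_v$ form a sunflower. Each of the corresponding sets $Y_v$ is too small to meet all petals, so it meets the core, and hence $v$ lies in the core. This is impossible, since the core has fewer than $u\le K$ elements. By the sunflower lemma~\cite{ER}, there are at most $u!\,K^u$ distinct sets $Q_v$, and their union contains every $v$.
\end{proof}

\end{document}
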